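\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{booktabs}

\title{Extremal rational elliptic threefolds via conics and cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\FF{\mathbf{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{char}
\renewcommand{\arraystretch}{1.2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

Blowing up the eight basepoints of a suitably nondegenerate net of
quadrics in $\P^3$ produces a threefold $X$ with a morphism
$f:X\to\P^2$, whose generic fibre $E$ is a regular curve of genus $1$.
The group $\Pic^0 E$ is the Mordell--Weil group of the fibration, and
the net is said to be \emph{extremal} when this group is finite.

One dimension lower, the extremal rational elliptic surfaces were
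listed by Miranda--Persson \cite{MP} and Lang \cite{L1,L2}.
Prendergast-Smith \cite{PS} gave the corresponding classification of
extremal nets. His proof, the only one we know, starts from a formula
for the Mordell--Weil rank which extends one of Totaro \cite{T}. It
then takes the list of rank-$7$ root subsystems of $E_7$ and tests more
than thirty combinations of a Dynkin diagram with a set of basepoint
multiplicities. Finally, it finds equations for each surviving
combination by a separate calculation.

This paper gives a shorter proof. Projection from a multiple basepoint
replaces the net by a conic, a cubic and a point in the plane.
Extremality then becomes a count of certain lines through the point.
There are four cases, according to whether the conic is a pair of
distinct lines and whether it contains the point, and in each case the
count leads directly to the equations. Root systems play no part in
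finding the nets; we read them off at the end. The outcome is Table
\ref{table_main}.

The table has two more rows than the one in \cite{PS}, because the list
given there is incomplete. It omits the net $\{2,2,2,2\}_2$, which is
extremal in every characteristic, and the net $\{2,2,2,2\}_3$, which is
extremal in characteristic $2$. What we prove is therefore the
classification of \cite{PS} with this correction. The cause of the
omission is explained at the end of the paper.

Several of the ideas we use are not new. The rank formula is
\cite[Theorem 2.1]{PS}, and the idea of proving it by restricting
divisors to $E$ is taken from there and from \cite[Theorem 7.2]{T}.
Projecting from a basepoint to obtain a net of plane cubics is
classical \cite[Section 6.3.3]{D}. It is mentioned in \cite{PS}, and
Hattori--Papazachariou--Zanardini \cite{HPZ} develop it over the
complex numbers, for the nets considered here, in order to study
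stability. Our description of a net by a conic and a cubic is modelled
on the treatment of singular cubic surfaces by Bruce--Wall \cite{BW}.
None of these results is assumed below.

Our results are arranged as follows. Theorem \ref{thm_rank} gives
generators and relations for $\Pic E$, and hence the rank formula.
Lemma \ref{lemma_projection} translates this into plane geometry.
Theorem \ref{thm_forms} finds all extremal nets, and Theorem
\ref{thm_roots} gives their vertical divisors, root lattices and
Mordell--Weil groups. Together they show that in any characteristic an
extremal net has the invariants of exactly one row of Table
\ref{table_main}, and that outside characteristics $2$ and $3$ it is
projectively equivalent to the standard form in that row.

\begin{table}[t]
\begin{center}
\begin{tabular}{lllllll}
\toprule
{\bf Root lattice} & $\Pic^0E$ & {\bf Type} &
\multicolumn{3}{l}{\bf Standard form} \\
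\midrule
$E_7$ & $0$ & $\{8\}_1$ & $y^2$, & $xy+z^2$, & $xz+w(z-w)$\\
\midrule
$A_7$ & $\Z/2$ & $\{8\}_2$ & $yw+z^2$, & $xy+zw$, & $xz+y^2-w^2$\\
 & & $\{4,4\}_1$ & $yw$, & $xy+zw$, & $xz+y^2+w^2$\\
\midrule
$D_6\oplus A_1$ & $\Z/2$ & $\{6,2\}$ & $yz+w^2$, & $xy$, & $xz+y^2$\\
 & & $\{4,4\}_2$ & $y^2$, & $xy+yz+w^2$, & $xz$\\
\midrule
$A_5\oplus A_2$ & $\Z/3$ & $\{5,3\}$ & $yw+z^2$, & $xy+w^2$, & $xz$\\
 & & $\{3,3,2\}_1$ & $w(z-w)$, & $xy$, & $xz+y^2$\\
\midrule
$2A_3\oplus A_1$ & $\Z/4$ & $\{4,4\}_3$ & $zw+y^2$, & $xy+w^2$, & $xz$\\
 & & $\{3,3,2\}_2$ & $yz+w^2$, & $y(x+w)$, & $xz$\\
 & & $\{2,2,2,2\}_1$ & $w(z-w)$, & $y(x-y)$, & $xz$\\
\midrule
$D_4\oplus 3A_1$ & $(\Z/2)^2$ & $\{4,2,2\}$ & $yz+w^2$, & $xy$, & $z(x+y)$\\
 & & $\{2,2,2,2\}_2$ & $w^2$, & $y(x+y)$, & $z(x+z)$\\
\midrule
$7A_1$ & $(\Z/2)^3$ & $\{2,2,2,2\}_3$ & $yz+w^2$, & $y(x+y)$, & $z(x+z)$\\
 & & $\{1^8\}$ & $(x+y+z)w$, & $(x+y+w)z$, & $(x+z+w)y$\\
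\bottomrule
\end{tabular}
\caption{The extremal nets. The last two rows occur only in
characteristic $2$.}
\label{table_main}
\end{center}
\end{table}

\vspace{11pt}

{\bf Notation, conventions, definitions:} The ground field $k$ is
algebraically closed, of any characteristic. Coordinates on $\P^3$ are
$x,y,z,w$, and we use one symbol for a form and its divisor. A
\emph{net} $N=\langle Q_1,Q_2,Q_3\rangle$ is a $2$-dimensional linear
system of quadrics, and $B$ is its base scheme. A \emph{basepoint} is a
closed point $p$ of $B$. Its \emph{multiplicity} $m_p$ is the length of
$B$ at $p$, and the list of multiplicities is the \emph{type} of $N$.

A member of $N$ is \emph{reducible} if it is a sum $H+H'$ of two
planes, and has \emph{rank $2$} if also $H\neq H'$. The components of
reducible members are called the \emph{planes of $N$}. A prime divisor
on $X$ is \emph{vertical} if it does not dominate $\P^2$. For plane
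curves $F$ and $G$ we write $F\cdot G$ for the intersection cycle.

\section{Preliminaries}

In this section we construct the fibration and record what we need
about the base scheme. As in \cite{PS}, nets are subject to the
following condition.

\vspace{11pt}

{\bf Assumption 1:} \emph{The scheme $B$ is finite, and no basepoint is
a singular point of two different members of $N$.}

\vspace{11pt}

The second requirement says that the tangent spaces of $B$ have
dimension at most $1$. A general pencil in $N$ avoids the finitely many
members singular at a basepoint, so its base curve $C$ is smooth along
$B$. Any member outside the pencil cuts out $B$ on $C$. We may
therefore treat $B$ as the divisor $\sum m_p\,p$, of degree $8$. Its
subschemes are the finitely many divisors $\sum a_p\,p$ with
$0\le a_p\le m_p$. For a plane $H$, let $H\cdot B$ be the divisor given
by $H\cap B$.

\begin{lemma}\label{lemma_base}
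\begin{enumerate}
\item[(a)] A line meets $B$ in a scheme of length at most $2$.
\item[(b)] If $H+H'\in N$, then $H\cdot B$ has degree $4$ and
$H\cdot B+H'\cdot B=B$. There are finitely many reducible members, and
no two share a plane.
\item[(c)] Among the pencils in $N$ with no reducible member, all but
finitely many have an integral base curve.
\end{enumerate}
\end{lemma}

{\bf Proof:} (a) Some member of $N$ does not contain the line.

(b) Choose the pencil defining $C$ to avoid $H+H'$. Then $H+H'$ cuts
out $B$ on the quartic $C$, and $H\cap B=H\cap C$. This gives the first
statement. By (a), the divisor $H\cdot B$ determines $H$, so there are
finitely many planes. Two members with a common plane would make $B$
infinite.

(c) A base curve is a complete intersection of degree $4$, so if it is
not integral it contains a smooth conic or a line. In the first case
some member of the pencil contains the plane of the conic. In the
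second, the line meets $B$ in a subscheme of length $2$, cut out by a
third quadric. That subscheme determines the line, and the line
determines the pencil. \quad (QED Lemma \ref{lemma_base})

\vspace{11pt}

To obtain $X$, blow up $m_p$ times over each basepoint $p$, always at
the point on the proper transform of $C$. Let $E_{p,j}$ be the proper
transform of the $j$th exceptional divisor, and $e_{p,j}$ the class of
its total transform. These classes and the hyperplane class $h$ form a
basis of $\Pic X$. Put
\[
\delta=2h-\sum e_{p,j}=-\tfrac12K_X .
\]
Each member $Q$ of $N$ corresponds to a line $\ell_Q$ in the target
$\P^2$ of the rational map defined by $N$.

\begin{lemma}\label{lemma_blowup}
The net defines a morphism $f:X\to\P^2$ with $f^*\mathcal O(1)=\delta$.
If $p$ has multiplicity $m$, then $E_{p,m}$ maps birationally to
$\P^2$. If $m\ge2$, there is a unique member $Q_p$ singular at $p$, and
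$E_{p,j}$ maps onto $\ell_{Q_p}$ for $j<m$.
\end{lemma}

{\bf Proof:} Take local coordinates $u,v,t$ at $p$, where $u$ and $v$
are local equations of the two quadrics defining $C$. A third generator
of $N$ has equation $\alpha u+\beta v+\gamma t^m$ with $\gamma$ a unit.
Subtracting constant multiples of the first two, we arrange
$\alpha(p)=\beta(p)=0$. For $m\ge2$ this generator is then singular at
$p$.

After $j\le m$ blowups, use the chart $u=t^ju_j$, $v=t^jv_j$. On
dividing by $t^j$ the generators become
\[
u_j,\qquad v_j,\qquad \alpha u_j+\beta v_j+\gamma t^{m-j}.
\]
Over $p$, the proper transforms of the first two quadrics meet only at
the origin of this chart. So no common zero is left when $j=m$. Setting
$t=0$ shows that $f$ is given on $E_{p,j}$ by $[u_j,v_j,0]$ for $j<m$,
and by $[u_m,v_m,\gamma(p)]$ for $j=m$.
\quad (QED Lemma \ref{lemma_blowup})

\section{Rank of the elliptic fibration}

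In this section we list the vertical divisors and deduce a presentation
of $\Pic E$. Call a member of $N$ \emph{special} if it is reducible or
singular at a basepoint. A special member which is not reducible is a
cone $Q_p$ over a smooth conic.

\begin{lemma}\label{lemma_vertical}
Let $G\subset\P^2$ be an integral curve. Then $f^*G$ is a prime divisor
unless $G=\ell_Q$ with $Q$ special. The components of the divisors
$f^*\ell_Q$, for $Q$ special, are:
\begin{itemize}
\item the $E_{p,j}$ with $j<m_p$, of class $e_{p,j}-e_{p,j+1}$;
\item the proper transforms of the planes $H$ of $N$, of class
$h-\sum_p\sum_{j\le a_p}e_{p,j}$, where $H\cdot B=\sum a_p\,p$;
\item the proper transforms of the special cones $Q_p$, of class
$\delta-e_{p,1}+e_{p,m_p}$.
\end{itemize}
\end{lemma}

{\bf Proof:} The fibres of $\P^3\setminus B\to\P^2$ are the base curves
of pencils, with $B$ removed. They all have dimension $1$, and source
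and target are smooth, so this map is flat. If $G$ is not one of the
excepted lines, the general fibre over $G$ is integral by Lemma
\ref{lemma_base}. So the preimage of $G$ in $\P^3\setminus B$ is
integral. By Lemma \ref{lemma_blowup} no exceptional divisor lies over
$G$, and hence $f^*G$ is prime.

Lemma \ref{lemma_blowup} also gives the list of components, so only the
classes remain. A plane having contact of order $a_p$ with $C$ passes
through exactly the first $a_p$ centres over $p$. A cone $Q_p$ is
resolved by one blowup, so its multiplicities at these centres satisfy
$\mu_1=2$ and $\mu_j\le1$ for $j>1$. The coefficient of $E_{p,j}$ in
$f^*\ell_{Q_p}$ is thus $\mu_1+\dots+\mu_j-j\le1$. By Lemma
\ref{lemma_blowup}, the exceptional part of $f^*\ell_{Q_p}$ is
therefore $\sum_{j<m_p}E_{p,j}$, of class $e_{p,1}-e_{p,m_p}$.
\quad (QED Lemma \ref{lemma_vertical})

\begin{theorem}\label{thm_rank}
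The group $\Pic E$ is generated by the class $h$, of degree $4$, and
the basepoints, each of degree $1$, with defining relations
\[
2h=B,\qquad h=H\cdot B\quad\text{for each plane $H$ of $N$.}
\]
If $N$ has $n$ basepoints and $d$ members of rank $2$, then $\Pic^0E$
has rank $n-1-d$.
\end{theorem}

{\bf Proof:} The group $\Pic E$ is the quotient of $\Pic X$ by the
vertical divisors, whose classes are either multiples of $\delta$ or
listed in Lemma \ref{lemma_vertical}. The vertical $E_{p,j}$ identify
all the $e_{p,j}$ with one class, which we call $p$. It is the class of
the rational point $E_{p,m_p}\cap E$. The class $\delta$ and the planes
give the stated relations, and the cones give nothing further.

Let $H_i+H_i'$, for $1\le i\le d$, be the members of rank $2$. By Lemma
\ref{lemma_base}(b), $\Pic^0E\otimes\Q$ is the $(n-1)$-dimensional
space of degree-$0$ combinations of basepoints, modulo the $d$ vectors
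$H_i\cdot B-H_i'\cdot B$. We must show that these are independent. They
are the divisors on $E$ of the functions $H_i/H_i'$. So a relation with
integer coefficients $c_i$ makes $\prod(H_i/H_i')^{c_i}$ a unit on $E$.
As $E$ has a rational point, this function is pulled back from $\P^2$.
It therefore has the same order along $H_i$ as along $H_i'$, which says
that $c_i=-c_i$. \quad (QED Theorem \ref{thm_rank})

\vspace{11pt}

By the \emph{configuration} of $N$ we mean the divisor $B$ together
with the divisors $H\cdot B$ of the planes of $N$, up to renaming the
basepoints. The vertices of the special cones are the multiple
basepoints which do not lie on both planes of a reducible member. So
the configuration determines the classes of the vertical divisors, and
also the Mordell--Weil group.

\section{Extremal fibrations and plane curves}

In this section we describe a net with a multiple basepoint $p$ by a
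figure in the plane. Put $p=[1,0,0,0]$ and $\Gamma=Q_p$. Two further
generators have independent differentials at $p$, so in suitable
coordinates
\begin{equation}\label{eq_net}
N=\langle\,\Gamma,\ xy+q_1,\ xz+q_2\,\rangle ,
\end{equation}
where $\Gamma,q_1,q_2$ are quadratic forms in $y,z,w$. Eliminating $x$
gives the cubic
\[
F=zq_1-yq_2 .
\]
We regard $\Gamma$ and $F$ as curves in the plane with coordinates
$[y,z,w]$. The cubic passes through the point $o=[0,0,1]$, and every
cubic through $o$ has this form.

Write $F'\sim F$ if $F'=\lambda F+(\mu y+\mu'z)\Gamma$ with
$\lambda\ne0$. The figure formed by $o$, $\Gamma$ and the equivalence
class of $F$ determines $N$ up to projective equivalence. Indeed, $F$
determines $(q_1,q_2)$ up to adding $(yM,zM)$ with $M$ linear, and this
is the substitution $x\mapsto x+M$. Scaling $F$ amounts to scaling $x$,
and adding multiples of $y\Gamma$ and $z\Gamma$ changes the basis of
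$N$. A change of plane coordinates fixing $o$ acts linearly on $(y,z)$;
making the same change to the last two generators multiplies $F$ by a
constant. We will thus replace $F$ by an equivalent cubic whenever
convenient.

Let $\Delta$ denote the scheme $\Gamma\cap F$, and also its cycle. Let
$\Sigma$ be the set of points of $\Delta$ other than $o$. A
\emph{chord} is a line through $o$ which is a component of some cubic
equivalent to $F$.

\begin{lemma}\label{lemma_projection}
A net of the form \eqref{eq_net} satisfies Assumption 1 if and only if
$\Delta$ is finite and
\begin{quote}
$(*)$\quad $F$ is smooth at each point of $\Delta$ which is equal to
$o$ or singular on $\Gamma$.
\end{quote}
In that case, identify $p$ with $o$ and the other basepoints with their
projections from $p$. Then:
\begin{enumerate}
\item[(a)] $B=2p+\Delta$.
\item[(b)] Chords correspond bijectively to the rank-$2$ members other
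than $\Gamma$. A chord $L$ is not contained in $\Gamma$, and either
$L\subset F$ or $F\cdot L=o+\Gamma\cdot L$.
\item[(c)] Let $H$ be the plane through $p$ lying over a line $L$. If
$L$ is a chord or lies in $\Gamma$, then $H$ is a plane of $N$, and
$H\cdot B$ equals $2p+\Gamma\cdot L$ or $p+F\cdot L$ respectively.
\end{enumerate}
\end{lemma}

{\bf Proof:} Where $y\ne0$, the equations of $B$ read $x=-q_1/y$ and
$\Gamma=F=0$, and similarly where $z\neq0$. So away from the line
$y=z=0$, projection maps $B$ isomorphically onto
$\Delta\setminus\{o\}$. On that line the generators restrict to
$\Gamma(o)w^2$, $q_1(o)w^2$, $q_2(o)w^2$. Thus the line lies in $B$ if
$o\in\Gamma$ and $F$ is singular at $o$, and otherwise it meets $B$
only at $p$. The tangent space of $B$ at $p$ has dimension $1$, while
that of $\Delta$ has dimension $2$ exactly where $\Gamma$ and $F$ are
both singular. This proves the criterion, and (a) follows by comparing
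degrees.

For (b), we may take a given line $L$ through $o$ to be $y=0$. The
members with tangent plane $y=0$ at $p$ are $xy+q_1-\lambda\Gamma$.
Being linear in $x$, such a member is reducible exactly when $y$
divides $q_1-\lambda\Gamma$, and it then has rank $2$. An equivalent
condition is that $y$ divides $F-\lambda z\Gamma$, and this holds for
some $\lambda$ exactly when $L$ is a chord. In that case $y$ does not
divide $\Gamma$, since $\Delta$ is finite. So $\lambda$ is unique, and
$F|_L=\lambda z\Gamma|_L$.

For (c), we have just seen that the plane over a chord is a plane of
$N$, and the plane over a line in $\Gamma$ is a component of $Q_p$.
Away from $p$ and $o$ we have $H\cap B\cong L\cap\Delta$, which is
$L\cap\Gamma$ in the first case and $L\cap F$ in the second. The
coefficient of $p$ is then fixed by Lemma \ref{lemma_base}(b).
\quad (QED Lemma \ref{lemma_projection})

\vspace{11pt}

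Let $\nu$ be the number of chords. By Theorem \ref{thm_rank} and the
lemma, $N$ is extremal if and only if
\begin{equation}\label{eq_count}
\#\Sigma=\begin{cases}
\nu & \text{if $\Gamma$ is smooth or a double line,}\\
\nu+1 & \text{if $\Gamma$ is a pair of distinct lines.}
\end{cases}
\end{equation}
Four simple facts will be used in solving this equation.
\begin{enumerate}
\item[(i)] A chord meets $\Gamma$ only in points of $\Delta$, by part
(b) of the lemma.
\item[(ii)] If $o\in\Gamma$, a chord must be the tangent to $F$ at the
smooth point $o$, again by (b). So $\nu\le1$.
\item[(iii)] If $y=0$ and $z=0$ are chords, then $F\sim yzM$ with $M$
linear. For if $y$ divides $F-\lambda z\Gamma$ and $z$ divides
$F-\mu y\Gamma$, then $yz$ divides $F-\lambda z\Gamma-\mu y\Gamma$.
\item[(iv)] Two forms which cut out the same divisor of smooth points
on $\Gamma$ are proportional modulo $\Gamma$, since their ratio is a
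regular function on $\Gamma$. In particular, if $o\notin\Gamma$, two
such cubics through $o$ are equivalent.
\end{enumerate}

\section{Standard forms for extremal nets}

We can now classify the extremal nets. The configurations and the
equations come out of the same argument.

\begin{theorem}\label{thm_forms}
The first twelve nets of Table \ref{table_main} satisfy Assumption 1
and are extremal in every characteristic. The same holds for the last
two in characteristic $2$.

Conversely, every extremal net has the configuration of one of these
nets, the last two arising only in characteristic $2$. It is
projectively equivalent to that net, except possibly for $\{8\}_1$ in
characteristics $2$ and $3$, and for $\{6,2\}$ and $\{4,4\}_2$ in
characteristic $2$.
\end{theorem}

\begin{table}[t]
\begin{center}
\begin{tabular}{llllll}
\toprule
{\bf Case} & {\bf Type} & $\Gamma$ & $F$ & $\Delta$ & {\bf Chords}\\
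\midrule
1(a) & $\{6,2\}$ & $yz+w^2$ & $y^3$ & $6a$ & $y$\\
1(b) & $\{2,2,2,2\}_2$ & $w^2$ & $yz(y-z)$ & $2a+2b+2c$ & $y,\ z,\ y-z$\\
 & $\{2,2,2,2\}_3$ & $yz+w^2$ & $yz(y-z)$ & $2a+2b+2c$ & $y,\ z,\ y-z$\\
 & $\{4,2,2\}$ & $yz+w^2$ & $y^2z$ & $4a+2b$ & $y,\ z$\\
 & $\{3,3,2\}_2$ & $yz+w^2$ & $yzw$ & $3a+3b$ & $y,\ z$\\
\midrule
2 & $\{3,3,2\}_1$ & $w(z-w)$ & $y^3$ & $3a+3b$ & $y$\\
 & $\{2,2,2,2\}_1$ & $w(z-w)$ & $y^2z$ & $2a+2b+2v$ & $y,\ z$\\
\midrule
3(a) & $\{8\}_2$ & $yw+z^2$ & $w\Gamma-y^3$ & $6o$ & none\\
 & $\{8\}_1$ & $y^2$ & $z^3-yzw+yw^2$ & $6o$ & none\\
3(b) & $\{4,4\}_3$ & $zw+y^2$ & $zw^2$ & $2o+4a$ & $z$\\
 & $\{5,3\}$ & $yw+z^2$ & $zw^2$ & $o+5a$ & $z$\\
 & $\{4,4\}_2$ & $y^2$ & $z(w^2+yz)$ & $2o+4a$ & $z$\\
\midrule
4 & $\{4,4\}_1$ & $yw$ & $z^2w-y^3-yw^2$ & $2o+4v$ & none\\
\bottomrule
\end{tabular}
\caption{Plane figures of the extremal nets with a multiple basepoint.
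The cubic is given up to sign. For $\{2,2,2,2\}_3$ the characteristic
is $2$.}
\label{table_plane}
\end{center}
\end{table}

{\bf Proof:} The first thirteen nets are written in the form
\eqref{eq_net}, and Table \ref{table_plane} shows their plane figures.
In each row $\Delta$ is finite, $(*)$ holds, and the listed chords are
components of $F$. Counting them gives $d\ge n-1$, so these nets are
extremal by Theorem \ref{thm_rank}.

For the last net, let $\ch k=2$ and $\sigma=x+y+z+w$. The generators
are $M(M+\sigma)$ for $M=w,z,y$. They have no common zero on
$\sigma=0$, and in the affine space $\sigma=1$ they define the reduced
scheme $\FF_2^3$. The net contains $M(M+\sigma)$ for all seven nonzero
$\FF_2$-linear forms $M$ in $y,z,w$, so it is extremal.

Now let $N$ be any extremal net. In Cases 1--4 we suppose that it has a
multiple basepoint, and we project from one, $p$, \emph{of smallest
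multiplicity among the multiple basepoints}. Wherever we restrict the
characteristic to simplify an equation, the configuration has already
been determined, by Lemma \ref{lemma_projection}.

\begin{enumerate}

\item \emph{$o\notin\Gamma$, and $\Gamma$ is smooth or a double line.}
Different chords meet $\Gamma$ in disjoint nonempty subsets of
$\Sigma$. So \eqref{eq_count} says that for each $a\in\Sigma$ the line
$\overline{oa}$ is a chord, with $\Gamma\cdot\overline{oa}=2a$.

\begin{enumerate}
\item Suppose $\Sigma=\{a\}$. Take the chord to be $y=0$ and write
$F=yG$. The conic $G$ must meet $\Gamma$, so it contains $a$. Then $F$
is singular at $a$, and $\Gamma$ is smooth by $(*)$. Since $\Delta=6a$,
(iv) gives $F\sim y^3$. If $\ch k\ne2$, there is a second tangent to
$\Gamma$ through $o$. Take it to be $z=0$, and let $w=0$ join the two
points of contact. After scaling, $\Gamma=yz+w^2$. This is $\{6,2\}$.

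\item Suppose $\Sigma$ contains two points $a,b$. Take their chords to
be $y=0$ and $z=0$, and $\overline{ab}$ to be $w=0$. Then
$\Gamma=w^2+\kappa yz$, and $F=yzM$ by (iii).

If $M$ meets $\Gamma$ in a third point $c$, then the chord
$\overline{oc}$ meets $F$ at least twice at $c$, which forces
$M=\overline{oc}$. Scale so that $M=y-z$ and $\kappa\in\{0,1\}$. As
$\Gamma\cdot\overline{oc}=2c$, the form $w^2+\kappa y^2$ is a square.
So either $\kappa=0$, giving $\{2,2,2,2\}_2$, or $\kappa=1$ and
$\ch k=2$, giving $\{2,2,2,2\}_3$.

Otherwise $M$ meets $\Gamma$ only within $\{a,b\}$. Then $F$ is
singular at one of these points, so $\Gamma$ is smooth and we may take
$\kappa=1$. The line $M$ is $y$, $z$ or $w$. The first two choices are
symmetric and give $\{4,2,2\}$, and the third gives $\{3,3,2\}_2$.
\end{enumerate}

\item \emph{$o\notin\Gamma$, and $\Gamma$ is a pair of distinct lines
meeting at $v$.} Here $\#\Sigma=\nu+1$. We claim that some chord misses
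$v$. If there were no chord, then $\Sigma=\{v\}$ and $F$ would meet
both lines triply at $v$, contrary to $(*)$. If $\overline{ov}$ were
the only chord, it would be the tangent to $F$ at $v$. Each line of
$\Gamma$ would then contain another point of $\Sigma$, giving
$\#\Sigma\ge3$. This proves the claim.

So take $y=0$ to be a chord meeting $\Gamma$ in two points $a,b$, take
$\overline{ov}$ to be $z=0$, and arrange that $\Gamma=w(z-w)$. The
other $\nu-1$ chords meet $\Gamma$ in disjoint subsets of the other
$\nu-1$ points of $\Sigma$. Each therefore meets $\Gamma$ in just one
point, and so equals $\overline{ov}$. Hence $\nu\le2$.

If $\nu=1$, then $\Delta=3a+3b$ and $F\sim y^3$ by (iv). This is
$\{3,3,2\}_1$. If $\nu=2$, then $\Sigma=\{a,b,v\}$ and $F=yzM$. By
$(*)$ the line $M$ misses $v$, so it passes through $a$ and $b$. Thus
$F\sim y^2z$, which is $\{2,2,2,2\}_1$.

\item \emph{$o\in\Gamma$, and $\Gamma$ is smooth or a double line.} By
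(ii), $\#\Sigma=\nu\le1$.

\begin{enumerate}
\item Suppose $\nu=0$, so that $\Delta=6o$. If $\Gamma$ is smooth,
write it as $yw+z^2$. Then $y^3$ cuts out $\Delta$, so
$F\sim\lambda w\Gamma-y^3$ by (iv), and $\lambda\ne0$ by $(*)$. A
scaling $(z,w)\mapsto(tz,t^2w)$ makes $\lambda=1$. This is $\{8\}_2$.

If $\Gamma=y^2$, then $F$ is smooth at $o$ with flex tangent $y=0$, so
it is a Weierstrass cubic. When $\ch k\ne2,3$, completing the square in
$w$ and the cube in $z$ turns it into
$z^3+yw^2+\alpha y^2z+\beta y^3$, which is equivalent to $z^3+yw^2$. So
all these nets are projectively equivalent to one another. This is
$\{8\}_1$.

\item Suppose $\nu=1$ and $\Sigma=\{a\}$. Take the chord to be $z=0$
and write $F=zG$. By $(*)$ the conic $G$ misses $o$, so
$G\cdot\Gamma=4a$.

If $\Gamma$ is smooth, take its tangent at $a$ to be $w=0$. Applying
(iv) to $G$ gives $F\sim zw^2$. By (i), the chord is either the tangent
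to $\Gamma$ at $o$ or the line $\overline{oa}$. Take the other of these
two lines to be $y=0$. After scaling, $\Gamma=zw+y^2$ or
$\Gamma=yw+z^2$. These are $\{4,4\}_3$ and $\{5,3\}$.

If $\Gamma=y^2$, take $w=0$ through $a$. Modulo $\Gamma$ we have
$G=w^2+\alpha yz+\beta yw$, with $\alpha\ne0$ by $(*)$. When
$\ch k\ne2$, completing the square removes $\beta$, and scaling $y$
makes $\alpha=1$. This is $\{4,4\}_2$.
\end{enumerate}

\item \emph{$\Gamma$ is a pair of distinct lines $L_1,L_2$ meeting at
$v$, and $o\in L_1$.} Here $\#\Sigma=\nu+1\le2$. Since $m_p\ge3$, our
choice of $p$ means that no point of $\Sigma$ has multiplicity $2$ in
$\Delta$.

Suppose $o=v$. By (ii), $F$ is transverse at $o$ to at least $\nu+1$ of
the two lines. Each of these then carries two distinct points of
$\Sigma$, which is too many. So $o\notin L_2$.

Suppose $\nu=1$. The chord meets $L_2$ in a point $a\ne v$ of $\Sigma$.
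Also $F$ is transverse to $L_1$ at $o$, so $F\cdot L_1=o+2b$, where $b$
is the other point of $\Sigma$. If $b\ne v$, then $b$ has multiplicity
$2$. If $b=v$, then $(*)$ gives $F\cdot L_2=v+2a$, and $a$ has
multiplicity $2$. Both are excluded.

So $\nu=0$, $\Sigma=\{a\}$ and $F\cdot L_2=3a$. If $a\ne v$, then
$F\cdot L_1=3o$ and $B=5p+3a$, against the choice of $p$. Hence $a=v$,
and $F\cdot L_1=2o+v$ by $(*)$. Taking $L_1$ and $L_2$ to be $y=0$ and
$w=0$, we get $F\sim\alpha y^3+\beta z^2w+\gamma yw^2$ with
$\alpha\beta\neq0$. Also $\gamma\ne0$ by $(*)$. Scaling the coordinates
gives $\{4,4\}_1$.

\item \emph{$B$ is reduced.} By Theorem \ref{thm_rank} the net has $14$
planes, each containing four basepoints. No three basepoints are
collinear, and $14\cdot4=\binom83$. So any three basepoints lie on
exactly one plane of $N$. We finish by a version of the familiar
argument that the Fano plane requires characteristic $2$.

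Choose four non-coplanar basepoints $p_1,\dots,p_4$ as the coordinate
points for coordinates $x_1,\dots,x_4$. Let $r_i$ be the fourth
basepoint on $x_i=0$. Its other coordinates are nonzero, so the $r_i$
are the four remaining basepoints. Let $\{i,j,s,t\}=\{1,2,3,4\}$. The
planes of $N$ through $p_i$ and $p_j$ divide the other six basepoints
into pairs. Two of these planes are $x_s=0$ and $x_t=0$, so the third
contains $r_i$ and $r_j$. Hence $r_i$ and $r_j$ have the same ratio
$x_s:x_t$. We may therefore scale so that $r_1=[0,1,1,1]$ and
$r_2=[1,0,1,1]$, and then $r_3=[1,1,0,1]$ and $r_4=[1,1,1,0]$.

The member containing $x_4=0$ has as its other component a plane
through $p_4,r_1,r_2,r_3$. These points have determinant $\pm2$. So
$\ch k=2$, and the member is $(x_1+x_2+x_3)x_4$. By symmetry $N$
contains all three generators listed for $\{1^8\}$.
\quad (QED Theorem \ref{thm_forms})
\end{enumerate}

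\section{Extremal fibrations and root systems}

It remains to read off the invariants of each configuration. Following
\cite{PS}, equip $\Pic X$ with the bilinear form
$(D,D')\mapsto D\cdot D'\cdot\delta$. The basis $h,e_{p,j}$ is
orthogonal, with squares $2$ and $-1$, and every class listed in Lemma
\ref{lemma_vertical} has square $-2$. The \emph{diagram} of a special
member $Q$ has a node for each component of $f^*\ell_Q$, and the form
gives the number of edges between two nodes. The \emph{root lattice} of
$N$ is the span of the vertical classes modulo $\delta$.

\begin{theorem}\label{thm_roots}
In any characteristic, the special members of an extremal net and their
diagrams are given by one row of Table \ref{table_configs}. The classes
of its vertical divisors are obtained from that row by Lemma
\ref{lemma_vertical}. Its root lattice and Mordell--Weil group are as
in Table \ref{table_main}. Nets belonging to different rows are not
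projectively equivalent.
\end{theorem}

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{llll}
\toprule
{\bf Type} & {\bf Special members} & {\bf Diagrams} &
{\bf Relations when $p=0$}\\
\midrule
$\{8\}_1$ & $(4p\mid4p)$ & $\tilde E_7$ & $h=0$\\
$\{8\}_2$ & $Q_p$ & $\tilde A_7$ & $2h=0$\\
$\{4,4\}_1$ & $(3p+v\mid p+3v)$ & $\tilde A_7$ & $2v=0$\\
$\{6,2\}$ & $(2p+2a\mid4a)$, $Q_p$ & $\tilde D_6,\ \tilde A_1$ & $2a=0$\\
$\{4,4\}_2$ & $(2p+2a\mid2p+2a)$, $(4p\mid4a)$ &
 $\tilde D_6,\ \tilde A_1$ & $2a=0$\\
$\{5,3\}$ & $(3p+a\mid4a)$, $Q_p$ & $\tilde A_5,\ \tilde A_2$ & $3a=0$\\
$\{3,3,2\}_1$ & $(2p+a+b\mid2a+2b)$, $(p+3a\mid p+3b)$ &
 $\tilde A_5,\ \tilde A_2$ & $3a=0,\ b=-a$\\
$\{4,4\}_3$ & $Q_p$, $Q_a$, $(4p\mid4a)$ &
 $2\tilde A_3,\ \tilde A_1$ & $4a=0$\\
$\{3,3,2\}_2$ & $(2p+2a\mid a+3b)$, $(2p+2b\mid3a+b)$, $Q_p$ &
 $2\tilde A_3,\ \tilde A_1$ & $4a=0,\ b=-a$\\
$\{2,2,2,2\}_1$ & $(p+v+2a\mid p+v+2b)$, &
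 $2\tilde A_3,\ \tilde A_1$ & $4a=0,\ b=-a,$\\
 & $(2p+a+b\mid2v+a+b)$, $(2p+2v\mid2a+2b)$ & & $v=2a$\\
$\{4,2,2\}$ & $(2p+2a\mid2a+2b)$, $(2p+2b\mid4a)$, $Q_p$, $Q_b$ &
 $\tilde D_4,\ 3\tilde A_1$ & $2a=2b=0$\\
$\{2,2,2,2\}_2$ & $(p+a+b+c\mid p+a+b+c)$, $T$ &
 $\tilde D_4,\ 3\tilde A_1$ & $2a=2b=0,\ c=a+b$\\
$\{2,2,2,2\}_3$ & $Q_p$, $Q_a$, $Q_b$, $Q_c$, $T$ &
 $7\tilde A_1$ & $2a=2b=2c=0$\\
$\{1^8\}$ & the $7$ pairs of parallel planes in $\FF_2^3$ &
 $7\tilde A_1$ & see the proof\\
\bottomrule
\end{tabular}
\caption{Configurations of extremal nets. A reducible member $H+H'$ is
written $(H\cdot B\mid H'\cdot B)$, and $Q_a$ is a cone with vertex
$a$. The letter $T$ stands for the three members $(2p+2a\mid2b+2c)$,
$(2p+2b\mid2a+2c)$, $(2p+2c\mid2a+2b)$.}
\label{table_configs}
\end{center}
\end{table}

{\bf Proof:} By Theorem \ref{thm_forms} it is enough to consider the
standard forms. Lemma \ref{lemma_projection}, applied to Table
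\ref{table_plane}, gives the reducible members, and these determine the
cones. The members for $\{1^8\}$ were found in the previous proof.

The classes in Lemma \ref{lemma_vertical} give the following rules for
edges.
\begin{itemize}
\item For each basepoint $a$, the divisors $E_{a,1},\dots,E_{a,m_a-1}$
form a chain.
\item A cone $Q_a$ closes this chain into a cycle $\tilde A_{m_a-1}$.
\item A plane $H$ is joined to a node $E_{a,j}$ exactly when $a$ has
coefficient $j$ in $H\cdot B$.
\item The planes of a rank-$2$ member $(D\mid D')$ are joined by
$2-\deg\min(D,D')$ edges.
\end{itemize}
These rules produce the third column of the table. Each diagram is an
affine Dynkin diagram. The radical of the lattice it spans contains the
primitive class $\delta$, and so is generated by it. Components of
different special members meet only within a fibre of $f$, so they are
orthogonal. The root lattice is therefore the sum of the corresponding
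finite root lattices.

Next, $\Pic^0E\cong\Pic E/\Z p$, so we put $p=0$ in the presentation of
Theorem \ref{thm_rank}. Except in the first two rows, we eliminate $h$,
and the relations just say that all the divisors $H\cdot B$ are equal.
They simplify to those in the last column. For example, $\{3,3,2\}_1$
gives $a+b=2a+2b=3a=3b$, that is, $b=-a$ and $3a=0$.

For $\{1^8\}$, take $p$ to be the origin of $\FF_2^3$, and write $[a]$
for the class of a point $a$. Any two parallel lines make up a plane,
so parallel lines have the same class. Thus $[a]+[b]=[a+b]$ for
$a\ne b$. Combining this with $[a]+[a+b]=[b]$, for $b\neq0,a$, gives
$2[a]=0$. So $a\mapsto[a]$ is a homomorphism from $\FF_2^3$ onto
$\Pic E/\Z p$. It has an inverse, because the four points of any plane
sum to zero in $\FF_2^3$.

Finally, no two rows have both the same type and the same root lattice.
\quad (QED Theorem \ref{thm_roots})

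\vspace{11pt}

{\bf Remark:} The root lattice is a sublattice of
$\delta^\perp/\Z\delta$ with quotient $\Pic^0E$. The larger lattice
does not depend on $N$, and the row $\{8\}_1$ shows that it is $E_7$.
So we also recover the fact that the root lattice of an extremal net
has finite index in $E_7$, and that it determines the diagrams and the
Mordell--Weil group \cite[Theorem 3.2, Corollary 3.3]{PS}.

\vspace{11pt}

{\bf Remark:} To compare Table \ref{table_main} with the twelve standard
forms of \cite[Section 5]{PS}, substitute $z\mapsto z+w$ in the rows
$\{8\}_1$, $\{3,3,2\}_1$ and $\{2,2,2,2\}_1$, and also $x\mapsto x+y$
in the last of these. The forms then agree up to permuting coordinates.
(In \cite[Table 1]{PS} the two forms of type $\{3,3,2\}$ are
interchanged.)

\vspace{11pt}

{\bf Remark:} The two additional nets are lost in the proof of
\cite[Theorem 4.1]{PS}, at the claim that three rank-$2$ members smooth
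along $B$ must span the net. The argument there treats a common
singular point of two members as a violation of Assumption 1, but such
a point need not be a basepoint. Both of our nets contain the pencil
$\langle y(x+y),z(x+z)\rangle$, which has the third rank-$2$ member
$(y-z)(x+y+z)$.

When $\ch k\ne2$, the net $\{2,2,2,2\}_2$ can also be written as
$\langle x^2-z^2,\ y^2-z^2,\ w^2\rangle$, with double basepoints
$[\pm1,\pm1,1,0]$. Its discriminant quartic is
$\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2)$, whose singularities
are $D_4+3A_1$. This agrees with the theorem of Lutz
\cite[Theorem 1.6]{Lu} that, over the complex numbers, the singularities
of the discriminant have the same type as the root lattice.

\end{document}
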